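\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\disc}{\mathbb{D}}

\title{A fixed point solution of Donaldson's hyperk\"ahler\\
moment map equations on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Scarpa and Stoppa solved Donaldson's hyperk\"ahler moment map
equations on a Riemann surface for each small pair formed by a holomorphic
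quadratic differential and a holomorphic $1$-form. We give a short proof of
their theorem by a contraction in the supremum norm. The argument also yields
smallness constants that do not depend on the surface, and uniqueness among
all solutions.
\end{abstract}

\section{Introduction}

Consider a closed oriented surface $\Sigma$ of genus at least $2$, with an
area form. The Gauss curvature is a moment map for the action of exact
area-preserving diffeomorphisms on the space of complex structures. Donaldson
\cite{Don} lifted this picture to a hyperk\"ahler reduction of a neighbourhood
of the zero section in the cotangent bundle of that space.

Fix a complex structure on $\Sigma$ and a K\"ahler class, and write $\omega_0$
for the form of constant curvature $\widehat{s}<0$ in the class. In the
formulation of Scarpa and Stoppa \cite{SS1,SS2}, the moment map equations are
the following \emph{HcscK system} for a K\"ahler form $\omega\in[\omega_0]$
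and a smooth quadratic differential $q$:
\begin{equation}\label{eq:system}
\begin{dcases}
\abs{q}_\omega<1;\\
{\nabla^{1,0}_\omega}^*{\nabla^{1,0}_\omega}^*q=0;\\
2\,s(\omega)-2\,\widehat{s}+\Delta_\omega\log F
+\dv_\omega\frac{X+\bar X}{F}=0.
\end{dcases}
\end{equation}
Here $F=1+\sqrt{1-\abs{q}^2_\omega}$ and $X=g(\bar\partial q,\bar q)^\sharp$.
Local expressions for all the terms are listed in Section \ref{sec:system}.
The second line comes from the complex moment map and the third from the real
one.

For holomorphic $q$ only a scalar equation is left. This case was studied by
Donaldson \cite{Don}, Hodge \cite{Hod} and Trautwein \cite{Tra}, and the
resulting hyperk\"ahler structure was recently complexified in \cite{EMRST}.
The coupled system was solved in \cite{SS2} (see also
\cite[Chapter 3]{Sca}) by a continuity method. That proof goes through
$C^0$, $L^2$, $L^4$ and H\"older estimates along the path, and then inverts the
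linearised system at each of its points.

Following \cite{SS2}, we attach two \emph{parameters} to a solution
$(\omega,q)$. One is the $1$-form $\beta={\nabla^{1,0}_\omega}^*q$, which is
holomorphic by the second line of \eqref{eq:system}. The other is the
orthogonal projection $\tau$ of $q$ onto the holomorphic quadratic
differentials, taken in $L^2(\omega_0)$ as on the continuity path of
\cite[\S3]{SS2}. Throughout, $\norm{\cdot}$ is the supremum norm defined by
$\omega_0$.

The system is invariant under $(\omega,q)\mapsto(c\,\omega,c\,q)$ for $c>0$,
so we normalise $\omega_0$ to be hyperbolic: $\widehat{s}=-1$. (In any other
class, multiply the bound on $\beta$ below by $\abs{\widehat{s}}^{1/2}$.)

\begin{theorem}\label{thm:main}
Let $\tau$ be a holomorphic quadratic differential and $\beta$ a holomorphic
$1$-form with
\begin{equation}\label{eq:small}
\norm{\tau}\leq\frac{1}{10},\qquad\norm{\beta}\leq\frac{1}{100}.
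\end{equation}
Then \eqref{eq:system} has exactly one smooth solution with parameters
$(\tau,\beta)$.
\end{theorem}

H\"older norms dominate the supremum norm, and a solution determines its
parameters. So Theorem \ref{thm:main} contains the main result of \cite{SS2}.

\begin{corollary}[{\cite[Theorem 1.1]{SS2}}]\label{cor:SS}
There are $c_1,c_2>0$ for which the map $(\omega,q)\mapsto(\tau,\beta)$ is a
bijection from a set of solutions of \eqref{eq:system} onto the set of
holomorphic pairs with $\norm{\tau}_{C^{0,1/2}(\omega_0)}<c_1$ and
$\norm{\beta}_{C^{1,1/2}(\omega_0)}<c_2$.
\end{corollary}

The point of the theorem in \cite{SS2} is that $c_1,c_2$ are controlled by
Sobolev and elliptic constants of $\omega_0$; it is observed there that the
implicit function theorem easily gives unspecified constants. Here
$c_1=1/10$ and $c_2=1/100$ work for every complex structure in every genus.

The proof is organised as follows. In Section \ref{sec:system} we rewrite
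\eqref{eq:system} using the parametrisation of \cite{SS2} and Donaldson's
conformal change of metric, in the form adapted to non-holomorphic $q$ in
\cite[\S2.2]{SS2}. We depart from \cite{SS2} by never expanding the divergence
term. The system then becomes a fixed point equation in which the nonlinear
terms contain no derivatives and the linear operators are bounded on $C^0$.
We bound these operators in Section \ref{sec:linear}, apply the contraction
principle in Section \ref{sec:existence}, and prove uniqueness in Section
\ref{sec:uniqueness}. No result of \cite{SS2} is assumed. Besides the
Cauchy--Pompeiu formula and the maximum principle, we use only textbook
$L^2$ elliptic theory and Moser's composition lemma, and no constant enters
through these last two.

\section{The system in divergence form}\label{sec:system}

In a holomorphic coordinate $z$ we denote a section of $K_\Sigma^k$ and its
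coefficient by the same letter, and derivatives by subscripts. For
$\omega=i\,g\,\dd z\wedge\dd\bar z$ the conventions of \cite{SS1,SS2} are
\begin{gather*}
s(\omega)=-g^{-1}(\log g)_{z\bar z},\qquad
\Delta_\omega f=-2g^{-1}f_{z\bar z},\qquad
\dv_\omega(Y\partial_z)=g^{-1}(gY)_z,\\
X=g^{-3}q_{\bar z}\,\bar q\,\partial_z,\qquad
\abs{\sigma}_\omega=g^{-k/2}\abs{\sigma},\qquad
{\nabla^{1,0}_\omega}^*\sigma=-g^{-1}\sigma_{\bar z},
\end{gather*}
where $\sigma$ is a section of $K^k_\Sigma$. Write
$\omega_0=i\,\lambda\,\dd z\wedge\dd\bar z$, so that
$(\log\lambda)_{z\bar z}=\lambda$. We abbreviate $\abs{\cdot}_{\omega_0}$ to
$\abs{\cdot}_0$ and $\nabla^{1,0}_{\omega_0}$ to $D$. Thus
\[
D\sigma=\lambda^k(\lambda^{-k}\sigma)_z,\qquad
D^*\sigma=-\lambda^{-1}\sigma_{\bar z},
\]
and $D^*D=\frac12\Delta_{\omega_0}$ on functions.

\subsection{The complex equation}

The second line of \eqref{eq:system} says precisely that
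$\beta={\nabla^{1,0}_\omega}^*q$ is holomorphic. If $\omega=\rho\,\omega_0$,
the definition of $\beta$ reads $D^*q=\rho\beta$.

On $(1,0)$-forms $D^*D$ is elliptic and self-adjoint. It is also injective:
if $D\eta=0$ then $\lambda^{-1}\bar\eta\,\partial_z$ is a holomorphic vector
field, which vanishes since the genus is at least $2$. So $D^*D$ is invertible
and we can define
\[
T=D(D^*D)^{-1}\colon C^\infty(K_\Sigma)\to C^\infty(K_\Sigma^2).
\]
We have $D^*T\sigma=\sigma$, and the image of $T$ is orthogonal to
$\ker D^*=H^0(K_\Sigma^2)$. Hence, given holomorphic $\tau$ and $\beta$, the
pair $(\rho\,\omega_0,q)$ solves the complex equation with parameters
$(\tau,\beta)$ if and only if
\begin{equation}\label{eq:complex}
q=\tau+T(\rho\beta).
\end{equation}

\subsection{New unknowns}

Fix holomorphic $\tau$ and $\beta$. For a real function $u$ and a quadratic
differential $p$, put
\begin{equation}\label{eq:terms}
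\rho=\e^u+\e^{-u}\abs{p}_0^2,\qquad
N=1+u-\rho,\qquad
A=\e^{-u}\lambda^{-1}\bar\beta\,p\,\dd z.
\end{equation}
Then $A$ is a global $(1,0)$-form, with
$\abs{A}_0=\e^{-u}\abs{p}_0\abs{\beta}_0$. We need two more linear operators,
acting respectively on real functions and on $(1,0)$-forms:
\[
Gf=(D^*D+1)^{-1}f,\qquad S\alpha=G(\re D^*\alpha).
\]

\begin{lemma}\label{lem:change}
The substitution $\omega=\rho\,\omega_0$, $q=2p$ identifies the solutions of
\eqref{eq:system} with parameters $(\tau,\beta)$ with the smooth fixed points
$(u,p)$ of the map
\begin{equation}\label{eq:Phi}
\Phi(u,p)=\Bigl(GN-SA,\ \tfrac12\tau+\tfrac12T(\rho\beta)\Bigr)
\end{equation}
that satisfy $\abs{p}_0<\e^u$.
\end{lemma}

\begin{proof}
For $\omega=\rho\,\omega_0$ and $q=2p$, the condition $\abs{q}_\omega<1$
means $2\abs{p}_0<\rho$. Equivalently, the polynomial
$x^2-\rho x+\abs{p}_0^2$ has two distinct nonnegative roots. Calling the
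larger one $\e^u$, we obtain a bijection between such pairs $(\omega,q)$ and
pairs $(u,p)$ with $\abs{p}_0<\e^u$. Under this bijection $\rho$ is given by
\eqref{eq:terms}, and
\[
\rho F=\rho+\sqrt{\rho^2-4\abs{p}_0^2}=2\e^u,
\qquad\text{that is,}\qquad gF=2\lambda\e^u .
\]

The second component of $\Phi(u,p)=(u,p)$ is \eqref{eq:complex}. Assume that
it holds, so that $q_{\bar z}=-g\beta$. The coefficient of $gX/F$ is then
$-\beta\bar q/(gF)=-\bar A$. Multiplied by $g/2$, the last line of
\eqref{eq:system} becomes
\[
-\bigl(\log(gF)\bigr)_{z\bar z}+g-\re A_{\bar z}=0.
\]
Now $(\log(gF))_{z\bar z}=\lambda+u_{z\bar z}$ and $g=\rho\lambda$. Dividing
by $\lambda$ we find
\begin{equation}\label{eq:real}
D^*Du+\rho-1+\re D^*A=0.
\end{equation}
This is the same as $(D^*D+1)u=N-\re D^*A$, which is the first component of
$\Phi(u,p)=(u,p)$. Finally, integrating \eqref{eq:real} gives
$\int\rho\,\omega_0=\int\omega_0$, so the condition $\omega\in[\omega_0]$ is
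automatic.
\end{proof}

\section{A contraction argument}

\subsection{Estimates for the linear operators}\label{sec:linear}

We estimate $T$ and $S$ on the universal cover, by means of two classical
formulas. The first is a weighted Cauchy--Pompeiu formula (compare
\cite{BA}), in which the weight is that of Bers' reproducing formula. The
second uses the Green function of $\Delta+2$ on the hyperbolic plane
\cite{Fay}. Wolpert \cite{Wol} used this Green function, together with the
implicit function theorem, to obtain bounds independent of the surface for the
prescribed curvature equation.

\begin{lemma}\label{lem:linear}
For every smooth real function $f$ and all smooth $(1,0)$-forms
$\sigma,\alpha$,
\[
\norm{Gf}\leq\norm{f},\qquad
\norm{T\sigma}\leq2\sqrt2\,\norm{\sigma},\qquad
\norm{S\alpha}\leq2\sqrt2\,\norm{\alpha}.
\]
\end{lemma}

\begin{proof}
The first inequality is the maximum principle. For the others, fix a point of
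$\Sigma$ and lift everything to the unit disc $\disc$, with the point at the
origin. Set $t=\abs{z}^2$, so that $\lambda=2(1-t)^{-2}$. The coefficient of a
lifted section $\xi$ of $K_\Sigma^k$ satisfies
\begin{equation}\label{eq:growth}
\abs{\xi}\leq2^{k/2}(1-t)^{-k}\norm{\xi}.
\end{equation}
Integrals are taken with respect to Lebesgue measure, as limits over
$\{\abs{z}<R\}$ for $R\to1$. Note that
$\frac1\pi\int_\disc\abs{z}^{-1}=2$.

\smallskip\noindent\emph{The operator $T$.}
Let $\theta=T\sigma$. Then $\theta_{\bar z}=-\lambda\sigma$, and
$\theta=D\eta$ for a $(1,0)$-form $\eta$ on $\Sigma$. By \eqref{eq:growth} the
function $(1-t)^3\theta$ tends to zero at $\partial\disc$, so the
Cauchy--Pompeiu formula gives
\[
\theta(0)=-\frac1\pi\int_\disc\frac{\bigl((1-t)^3\theta\bigr)_{\bar z}}{z}
=\frac3\pi\int_\disc(1-t)^2\theta
+\frac1\pi\int_\disc\frac{(1-t)^3\lambda\,\sigma}{z}.
\]
The first term on the right vanishes by Stokes' theorem, since
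$(1-t)^2\theta=2(\eta/\lambda)_z$ and $\eta/\lambda=O(1-t)$. In the second we
have $(1-t)^3\lambda\abs{\sigma}\leq2\sqrt2\norm{\sigma}$. Therefore
$\abs{\theta}_0(0)=\frac12\abs{\theta(0)}\leq2\sqrt2\norm{\sigma}$.

\smallskip\noindent\emph{The operator $S$.}
Let $w=S\alpha$, so that $\lambda w-w_{z\bar z}=-\re\alpha_{\bar z}$. Consider
\[
\phi=\frac{1+t}{1-t}\log\frac1t-2
=\sum_{n\geq2}\frac{n-1}{n(n+1)}(1-t)^n .
\]
Differentiating the closed form in $t$ gives
$\phi_{z\bar z}=(t\phi')'=\lambda\phi$ for $z\neq0$. Since
$\phi+\log\abs{z}^2$ is $C^1$ at the origin, we get
$\lambda\phi-\phi_{z\bar z}=\pi\delta_0$. The series shows that
$\phi=O((1-t)^2)$ at $\partial\disc$, and that
\[
\abs{\phi_{\bar z}}=\abs{z}\sum_{n\geq2}\frac{n-1}{n+1}(1-t)^{n-1}
\leq\abs{z}\,\frac{1-t}{t}=\frac{1-t}{\abs{z}}.
\]
By \eqref{eq:growth}, $w$ is bounded while $w_z$ and $\alpha$ are
$O((1-t)^{-1})$. So all boundary terms are $O(1-t)$ in the following
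integrations by parts:
\[
w(0)=\frac1\pi\int_\disc\phi\,(\lambda w-w_{z\bar z})
=-\frac1\pi\re\int_\disc\phi\,\alpha_{\bar z}
=\frac1\pi\re\int_\disc\phi_{\bar z}\,\alpha .
\]
The last integrand is at most $\sqrt2\norm{\alpha}/\abs{z}$ in modulus, and so
$\abs{w(0)}\leq2\sqrt2\norm{\alpha}$.
\end{proof}

By density, $G$, $S$ and $T$ extend to continuous sections with the same
bounds. The identities
\begin{equation}\label{eq:weak}
(D^*D+1)Gf=f,\qquad(D^*D+1)S\alpha=\re D^*\alpha,\qquad D^*T\sigma=\sigma
\end{equation}
then hold in the sense of distributions. From now on we assume
\eqref{eq:small} and set $\varepsilon=0.03$. The bounds on $S$, $T$ and
$\beta$ will only be used through
\begin{equation}\label{eq:eps}
\norm{S}\,\norm{\beta}\leq\varepsilon,\qquad
\norm{T}\,\norm{\beta}\leq\varepsilon.
\end{equation}

\subsection{Existence}\label{sec:existence}

Give $C^0(\Sigma,\mathbb{R})\times C^0(\Sigma,K_\Sigma^2)$ the norm
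$\max\{\norm{u},\norm{p}\}$, and let $B$ be the closed ball of radius $1/5$
about the origin. On $B$ we have
\[
\tfrac45\leq\e^{\pm u}\leq\tfrac54,\qquad\abs{p}_0<\e^u,\qquad\rho<2.
\]
At each point of $\Sigma$, the partial derivatives of the expressions
\eqref{eq:terms} satisfy
\begin{align*}
\abs{\partial_uN}+\abs{\partial_pN}
&\leq\abs{1-\e^u}+\e^{-u}\abs{p}_0^2+2\e^{-u}\abs{p}_0
\leq\tfrac14+\tfrac1{20}+\tfrac12=\tfrac45,\\
\abs{\partial_uA}_0+\abs{\partial_pA}_0
&\leq\e^{-u}\bigl(\abs{p}_0+1\bigr)\norm{\beta}\leq\tfrac32\norm{\beta}.
\end{align*}
Since $B$ is convex, the maps $N$, $A$ and $\rho=1+u-N$ are Lipschitz on $B$,
with constants $\frac45$, $\frac32\norm{\beta}$ and $\frac95$. By Lemma
\ref{lem:linear} and \eqref{eq:eps}, the components $\Phi_1$ and $\Phi_2$ of
$\Phi$ have Lipschitz constants at most $\frac45+\frac32\varepsilon$ and
$\frac9{10}\varepsilon$. Both numbers are less than $1$. Moreover
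$\Phi_1(0,0)=0$, so on $B$
\[
\norm{\Phi_1}\leq\tfrac15\bigl(\tfrac45+\tfrac32\varepsilon\bigr)<\tfrac15,
\qquad
\norm{\Phi_2}\leq\tfrac12\norm{\tau}+\varepsilon<\tfrac15 .
\]
Thus $\Phi$ is a contraction of $B$ into itself, and has a unique fixed point
$(u,p)\in B$.

This fixed point is smooth. Indeed, by \eqref{eq:weak} it satisfies
\[
(D^*D+1)u=N-\re D^*A,\qquad 2D^*p=\rho\beta
\]
as distributions, and both operators on the left are elliptic. Recall Moser's
lemma: a smooth function of a section in $W^{k,2}\cap L^\infty$ is again in
$W^{k,2}$ \cite[Chapter 13, \S3]{Tay}. So if $u,p\in W^{k,2}$ for some
integer $k\geq0$, then $N,A,\rho\in W^{k,2}$, and elliptic regularity gives
$u,p\in W^{k+1,2}$. The case $k=0$ holds because $u$ and $p$ are continuous.

By Lemma \ref{lem:change}, $(u,p)$ gives a smooth solution of
\eqref{eq:system} with parameters $(\tau,\beta)$. This proves the existence
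part of Theorem \ref{thm:main}, and already proves Corollary \ref{cor:SS}.

\subsection{Uniqueness}\label{sec:uniqueness}

It remains to show that every smooth fixed point $(u,p)$ of $\Phi$ with
$\abs{p}_0<\e^u$ lies in $B$. As in \cite[\S3.1.1]{SS2} we use the maximum
principle, but we first remove the divergence term.

Since $\abs{p}_0<\e^u$ we have $\norm{A}\leq\norm{\beta}$, so the function
$w=SA$ satisfies $\norm{w}\leq\varepsilon$. The function $v=u+w$ equals $GN$,
hence
\[
D^*Dv=N-v=1-w-\rho .
\]
At a maximum point of $v$ this gives $\e^u\leq\rho\leq1+\varepsilon$, and so
$u\leq\varepsilon$ at that point. As $\norm{u-v}\leq\varepsilon$, we obtain
$u\leq3\varepsilon<\frac15$ on all of $\Sigma$. It follows that
$\rho<2\e^u<\frac52$, and then that
\[
\norm{p}=\norm{\Phi_2(u,p)}\leq\tfrac1{20}+\tfrac54\varepsilon<0.09.
\]
At a minimum point of $v$ we have
$1-\varepsilon\leq\rho\leq\e^u+\abs{p}_0$. Thus $\e^u\geq0.88$ and
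$u\geq1-\e^{-u}>-0.14$ at that point. Therefore
$u\geq-0.14-2\varepsilon=-\frac15$ on all of $\Sigma$. So $(u,p)\in B$, and
the proof of Theorem \ref{thm:main} is complete.\qed

\begin{remark}
The computation on the disc serves only to make the constants absolute. If one
is content with constants controlled by Sobolev and elliptic constants, as in
\cite{SS2}, it can be skipped. The $L^4$ elliptic estimates show that $S$ and
$T$ map $L^4$ boundedly to $W^{1,4}\subset C^0$, and then \eqref{eq:eps} holds
for $\norm{\beta}\leq\varepsilon/\max\{\norm{S},\norm{T}\}$.
\end{remark}

\begin{remark}
The numbers in \eqref{eq:small} are not optimal, but some bound on $\tau$ is
necessary. If $\beta=0$ then $q=\tau$ and $A=0$. Evaluating \eqref{eq:real} at
a maximum point of $u$ gives $u\leq0$, so a solution can exist only if
$\norm{\tau}=2\norm{p}<2$.
\end{remark}

\end{document}
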